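# The Diederich–Fornæss index controls Stein neighborhoods in $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornæss and Herbig proved that a smooth bounded domain with a defining function plurisubharmonic on the boundary has Diederich–Fornæss index $1$, Steinness index $1$, and a Stein neighborhood basis. We show that in $\mathbb C^2$ the first two conclusions are equivalent to each other and to an $L^2$ inequality. For a strong Stein neighborhood basis, it is enough that the Diederich–Fornæss index exceed $2/3$. The constant $2/3$ is sharp.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain with $C^\infty$ boundary $M$, and let $K\subset M$ be the set of weakly pseudoconvex points. All defining functions $r$ are smooth, and $H_r$ denotes the complex Hessian. Put

$$DF=\sup\{\gamma\in(0,1):\ -(-r)^\gamma \text{ is strictly plurisubharmonic on }\Omega\text{ for some }r\},$$

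$$S=\inf\{\gamma>1:\ r^\gamma \text{ is strictly plurisubharmonic outside }\overline\Omega\text{ near }M\text{ for some }r\}.$$

These are the Diederich–Fornæss and Steinness indices. By [Y1], $S<\infty$ if and only if $\overline\Omega$ has a *strong Stein neighborhood basis*. This means that, for some $r$, the sets $\{r<\epsilon\}$ are pseudoconvex for all small $\epsilon>0$.

### Known results

Fornæss and Herbig proved $DF=S=1$ when some defining function is plurisubharmonic on $M$, first in $\mathbb C^2$ [FH1] and then in $\mathbb C^n$ [FH2]. Krantz, Liu and Peloso [KLP] weakened the hypothesis for $DF=1$ in $\mathbb C^2$. Harrington [H] obtained both conclusions from good vector fields, under conditions on the set of points of infinite type.

Liu [L] and Yum [Y1, Y2] expressed each index by its own differential inequality on $K$; see also [AY]. Liu and Straube [LS] proved that $DF=1$ implies global regularity of the $\bar\partial$-Neumann operator in $\mathbb C^2$.

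Links between $DF$ and Stein neighborhoods are known for special families. On worm domains, $S<\infty$ exactly when $DF>1/2$, and then $1/DF+1/S=2$ [Y1]. For certain Hartogs domains see [AH]. To my knowledge, no inequality between the two indices was known for general domains, even in $\mathbb C^2$. Nor was it known that $DF=1$ implies a Stein neighborhood basis.

### New results

**Theorem 1.** *Let $\Omega\subset\mathbb C^2$ be any smooth bounded pseudoconvex domain.*

*(a) If $DF>2/3$, then $\overline\Omega$ has a strong Stein neighborhood basis, and*
$$S\le\frac{2DF-1}{3DF-2}.$$

*(b) If $S<\infty$, then $1/DF+1/S\le2$. In particular $DF>1/2$.*

For $n=2$ put
$$L=\frac{r_{z_2}\partial_{z_1}-r_{z_1}\partial_{z_2}}{|\partial r|},\qquad N=\frac{\sum_j r_{\bar z_j}\partial_{z_j}}{|\partial r|^2},\qquad \omega_r=H_r(L,N).$$
On $M$, the field $L$ does not depend on $r$. Let $dA$ be surface measure.

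**Theorem 2.** *For $n=2$ the following are equivalent.*

*(i) $DF=1$.*

*(ii) $S=1$.*

*(iii) For each $\epsilon>0$ there are a defining function $r$ and a neighborhood $U$ of $K$ in $M$ such that*
$$\int|\omega_r|^2f^2\,dA\le\epsilon\int(|Lf|^2+f^2)\,dA\qquad\text{for all real }f\in C_c^\infty(U).$$

If $r$ is plurisubharmonic on $M$, then $\omega_r=0$ on $K$, and (iii) holds with $U=\{|\omega_r|^2<\epsilon\}$. So Theorem 2 replaces the hypothesis of [FH1] by one that is necessary and sufficient for each of the two index conclusions. With [LS], it also shows that $S=1$ implies global regularity in $\mathbb C^2$.

Worm domains give equality in Theorem 1(b). Part (a) is sharp too.

**Theorem 3.** *For each $\gamma\in(1/2,1)$ there are smooth bounded pseudoconvex domains $\Omega_j\subset\mathbb C^2$ with $DF(\Omega_j)\to\gamma$ such that:*

- *if $\gamma<2/3$, then $S(\Omega_j)=\infty$ for all $j$;*
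- *if $\gamma>2/3$, then $S(\Omega_j)\to(2\gamma-1)/(3\gamma-2)$.*

In particular, the worm identity $1/DF+1/S=2$ fails in general.

**Theorem 4.** *Let $n\ge2$, and suppose that the Levi form has at most one zero eigenvalue at each point. Then $DF=1$ if and only if $S=1$.*

The main theorem of [FH1] is stated as two Hessian estimates, for one defining function inside $\Omega$ and another outside. Either estimate forces plurisubharmonicity on $M$, so in that form the hypothesis cannot be weakened. The conclusion can be strengthened, because one function serves on both sides.

**Proposition 5.** *Let $n=2$, and suppose that some defining function is plurisubharmonic on $M$. For all $\epsilon,B>0$ there is a defining function $r$ such that, on a full neighborhood of $M$,*
$$H_r(\xi,\xi)\ge-\epsilon|r||\xi|^2+B|\partial r(\xi)|^2\qquad(\xi\in\mathbb C^2).$$

I do not know whether Theorem 4 holds without the rank assumption. Theorem 3 concerns strong Stein neighborhood bases, and makes no claim about arbitrary ones.

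**Method.** Both indices are governed by one family of degenerate elliptic operators $P_s$ on $M$. In $\mathbb C^2$ the adjoint of $P_s$ is $P_{1-s}$, and taking $\sigma$ transverse derivatives turns $P_s$ into $P_{s+\sigma}$. The second fact is the commutator mechanism of Boas and Straube [BS]. Together they carry information from one side of $M$ to the other.

## 2. The operators $P_s$

In this section we assume the rank condition of Theorem 4, which is automatic for $n=2$. Fix $r$, write $H=H_r$, and define $N$ as above, so that $Nr=1$.

Near $K$, the smallest eigenvalue of $H$ on $\ker\partial r\subset T^{1,0}$ is simple. Let $L$ be a nonvanishing local section of its eigenline. For $n=2$ we use the global field $L$ above. Put
$$\lambda=H(L,L),\qquad\omega=H(L,N).$$

Call a field *horizontal* if both $\partial r$ and $\bar\partial r$ annihilate it. If $Z,W$ are $(1,0)$ fields with $Zr$ and $Wr$ constant, then $[Z,W]$ is horizontal. Cartan's formula also gives
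$$[Z,\overline W]\equiv H(Z,W)(N-\overline N)\quad\text{modulo horizontal fields}.\tag{2.1}$$
Thus $[L,\overline L]=\lambda(N-\overline N)+Y-\overline Y$ with $Y$ horizontal of type $(1,0)$. Write $Y=\bar cL+Y'$ with $Y'\perp L$. For $s\in\mathbb R$ and real $u$ on $M$, define
$$P_su=\operatorname{Re}\,(L+c+s\omega)(\overline L+s\bar\omega)u.$$

**Lemma 2.1.** *On $K$, for any smooth extension of $u$,*
$$P_su=H_u(L,L)+2s\operatorname{Re}(\bar\omega Lu)+s\big(N\lambda+(1+s)|\omega|^2\big)u.\tag{2.2}$$

*Proof.* Let $\Theta=\partial\bar\partial r$, and let $Z$ be a $(1,0)$ field with $Zr$ constant. The identity $d\Theta(Z,L,\overline L)=0$ reads
$$Z\lambda-LH(Z,L)-\Theta([Z,L],\overline L)+\Theta([Z,\overline L],L)-\Theta([L,\overline L],Z)=0.$$
On $K$, the vector $L$ is $H$-orthogonal to $\ker\partial r$. So (2.1) gives
$$Z\lambda+\omega H(Z,L)=LH(Z,L)+H(Z,Y)\quad\text{on }K.$$
Tangential derivatives of $\lambda$ vanish on $K$, since $\lambda|_M\ge0$. In particular $N\lambda$ is real there.

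Take $Z$ horizontal and orthogonal to $L$. Then $H(Z,L)\equiv0$, so $H(Z,Y')=0$ on $K$. Hence $Y'=0$ on $K$. Taking $Z=N$ now gives $N\lambda+|\omega|^2=(L+c)\bar\omega$. Finally, on $K$,
$$H_u(L,L)=L\overline Lu-\bar\partial u([L,\overline L])=(L+c)\overline Lu.$$
Expanding $P_s$ proves (2.2). ∎

By (2.2), replacing $L$ by $gL$ multiplies $P_su|_K$ by $|g|^2$. Except in Section 5 we take $|L|=1$.

Replacing $r$ by $e^\psi r$ leaves $L$ and $c$ unchanged on $M$ and replaces $\omega$ by $\omega+L\psi$. It therefore acts by
$$P_s\longmapsto e^{-s\psi}P_se^{s\psi}.\tag{2.3}$$

Write $L=X_1+iX_2$, $c=c_1+ic_2$ and $\omega=\alpha_1+i\alpha_2$. Then
$$P_s=\sum_j(X_j+c_j+s\alpha_j)(X_j+s\alpha_j).\tag{2.4}$$
For $n>2$ we patch the local operators as $\sum_i\chi_i^2P_s^{(i)}$, where $\sum\chi_i^2=1$ near $K$. The result is defined on all of $M$ and still satisfies (2.2) and (2.3). It has the form (2.4), with finitely many global real fields $X_j$.

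Let $Du=(X_ju)_j$ and $\alpha=(\alpha_j)_j$. For $u>0$,
$$\frac{P_su}{u}=Q(s\alpha+D\log u),\qquad Q(y):=\sum_j(X_jy_j+c_jy_j+y_j^2).\tag{2.5}$$
The map $Q$ is pointwise convex. Define
$$I=\{s\in\mathbb R:\ P_su<0\text{ on }K\text{ for some positive }u\in C^\infty(M)\}.$$
This set is open. It is independent of $r$ by (2.3) and convex by (2.5). It contains $0$, as $u=C-|z|^2$ shows. Hence
$$I=(-a,b),\qquad 0<a,b\le\infty.$$

The next lemma reformulates the criteria of Liu and Yum [L, Y1, Y2].

**Lemma 2.2.** *We have $1/DF=1+1/b$. If $a>1$ then $1/S=1-1/a$, and otherwise $S=\infty$.*

*Proof.* Let $\gamma>0$, $\gamma\ne1$, and $s=\gamma/(1-\gamma)$. Work on the side of $M$ where $sr<0$. There the complex Hessian of $\Phi=\operatorname{sign}(r)|r|^\gamma$ is a positive multiple of $H+(\gamma-1)|\partial r|^2/r$, and $(\gamma-1)/r\to+\infty$ at $M$. This form is positive definite near each point of $M\setminus K$.

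Near $K$, take Schur complements, first of the block $L^\perp\cap\ker\partial r$ and then of the $N$ entry. The form is positive definite exactly when
$$F:=\lambda-\frac{r|\omega|^2}{\gamma-1+rh}>0,$$
where $h$ is a smooth function. We have $F\ge0$ on $M$. On $K$ we have $F=0$ and, by (2.2), $s(\operatorname{Re}N)F=P_s1$.

So $P_s1<0$ on $K$ implies that $\Phi$ is strictly plurisubharmonic near $M$ on the given side. By (2.3), this can be arranged whenever $s\in I$. Conversely, strict plurisubharmonicity implies $P_s1\le0$ on $K$. Then $ts\in I$ for $0\le t<1$, by convexity of $Q$ and because $0\in I$.

For $\gamma<1$ we must still extend $\Phi$ to $\Omega$. Take its regularized maximum $\widetilde\Phi$ with $\delta(|z|^2-C)$, for $C$ large and then $\delta$ small. The defining function $-(-\widetilde\Phi)^{1/\gamma}$ equals $r$ near $M$ and has the required property. ∎

Let $\mathcal V$ be the set of smooth functions $V\ge0$ on $M$ that vanish near $K$. If $u>0$ and $P_su<0$ on $K$, then
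$$P_su\le(V-\delta)u\quad\text{on }M\tag{2.6}$$
for some $V\in\mathcal V$ and $\delta>0$.

## 3. Proofs of Theorems 1 and 2

Let $n=2$ and $T=i(N-\overline N)$. Give $M$ the metric in which $X_1,X_2,T$ are orthonormal. The norm $\|\cdot\|$ and product $(\cdot,\cdot)$ refer to its volume form, and $\|\cdot\|_\sigma$ is the Sobolev norm.

By (2.1), $[T,L]\equiv\omega T$. That is,
$$[T,X_j]\equiv\alpha_jT\quad\text{modulo }X_1,X_2.\tag{3.1}$$
The $\overline L$ component of $[L,\overline L]$ is $-c$, and the $T$ component of $[L,T]$ is $-\omega$. Hence $\operatorname{div}L=c+\omega$, that is, $\operatorname{div}X_j=c_j+\alpha_j$.

Put $\widetilde Df=Df+\frac12\alpha f$. For real $f$, integration by parts gives
$$-(P_tf,f)=\|\widetilde Df\|^2-(t-\tfrac12)^2\|\alpha f\|^2,\tag{3.2}$$
$$\int Q(y)f^2=\|yf-\widetilde Df\|^2-\|\widetilde Df\|^2.\tag{3.3}$$

For $m>0$, say that $(E_m)$ holds if there are a defining function $r$, a function $V\in\mathcal V$ and $\delta>0$ such that
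$$m^2\|\alpha f\|^2+\delta\|f\|^2\le\|\widetilde Df\|^2+(Vf,f)\qquad\text{for all real }f\in C^\infty(M).$$
The idea of turning pointwise index inequalities into $L^2$ bounds on $\alpha$ appears in [LS].

**Lemma 3.1.** *If $0<2m<a+b$, then $(E_m)$ holds.*

*Proof.* Choose $s_1,s_2\in I$ with $s_1-s_2=2m$, and corresponding functions $u_1,u_2$. Apply (2.3) with $e^{2m\psi}=u_1/u_2$. We may then assume $u_1=u_2=u$.

Put $y^{(i)}=s_i\alpha+D\log u$. By (2.5), (2.6) and (3.3), with common $V$ and $\delta$,
$$\|y^{(i)}f-\widetilde Df\|^2\le\|\widetilde Df\|^2+(Vf,f)-\delta\|f\|^2\qquad(i=1,2).$$
Since $y^{(1)}-y^{(2)}=2m\alpha$, the triangle inequality gives $(E_m)$. ∎

The main step goes back from $L^2$ bounds to pointwise inequalities.

**Proposition 3.2.** *If $(E_m)$ holds and $\frac12-m<s<m$, then $s\in I$.*

We need a regularity lemma, in the spirit of results on invariant measures of diffusions [BKR].

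**Lemma 3.3.** *Let $\mu$ be a finite positive measure on $M$ with $\int P_su\,d\mu\ge0$ for all smooth $u\ge0$. Then $\mu\in H^{-\sigma}(M)$ for every $\sigma>1/2$.*

*Proof.* Extend $P_s$ complex linearly. The functional $u\mapsto\int P_su\,d\mu$ is positive, so its modulus is at most $C\sup|u|$.

Near a given point $p$, choose coordinates $(x_1,x_2,t)$ with $X_jx_k(p)=\delta_{jk}$. Put $g_{kl}=\sum_j(X_jx_k)(X_jx_l)$. Let $\chi\ge0$ be a cutoff, equal to $1$ near $p$, with $|g_{kl}-\delta_{kl}|\le1/8$ on its support.

Let $\mu_0$ and $\mu_{kl}$ be the pushforwards to the $x$-plane of $\chi\mu$ and $(\delta_{kl}-g_{kl})\chi\mu$. Then $|\mu_{kl}|\le\mu_0/8$. Testing with $u=\chi e^{-ix\cdot\xi}$ gives
$$|\xi|^2\widehat{\mu_0}(\xi)=\sum_{k,l}\xi_k\xi_l\widehat{\mu_{kl}}(\xi)+O(1+|\xi|).$$
Hence $|\widehat{\mu_0}|\le\sum_{k,l}|\widehat{\mu_{kl}}|+C/(1+|\xi|)$.

For $R\ge2$, let $\eta_R>0$ be the Gaussian on $\mathbb R^2$ with Fourier transform $e^{-|\xi|^2/R^2}$. We have $|\mu_{kl}*\eta_R|\le\frac18\mu_0*\eta_R$. Plancherel's theorem therefore gives
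$$\|\mu_0*\eta_R\|_{L^2}\le\tfrac12\|\mu_0*\eta_R\|_{L^2}+C\sqrt{\log R}.$$
For each $\tau\in\mathbb R$, the pushforward of $e^{-i\tau t}\chi\mu$ is dominated in modulus by $\mu_0$. Thus
$$\int_{|\xi|\le R}|\widehat{\chi\mu}(\xi,\tau)|^2\,d\xi\le C\|\mu_0*\eta_R\|_{L^2}^2\le C\log R.$$
So the integral of $|\widehat{\chi\mu}|^2$ over the ball of radius $R$ in $\mathbb R^3$ is $O(R\log R)$. Summing over dyadic shells finishes the proof. ∎

*Proof of Proposition 3.2.* Write $\|f\|_D^2=\|Df\|^2+\|f\|^2$. If $|t-\frac12|<m$, then (3.2) and $(E_m)$ give
$$((V-P_t)f,f)\ge\Big(1-\frac{(t-\frac12)^2}{m^2}\Big)\big(\|\widetilde Df\|^2+(Vf,f)\big)\ge\kappa_t\|f\|_D^2\tag{3.4}$$
with $\kappa_t>0$. Since $\frac12-m<s<m$, we can choose $\sigma\in(\frac12,1)$ so that (3.4) holds for both $t=s$ and $t=s+\sigma$.

*Step 1: elliptic regularization.* Let $\Lambda=(1-\Delta_M)^{1/2}$ and $\epsilon>0$. By (3.4), the Lax–Milgram theorem and elliptic regularity, the equation
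$$(\epsilon\Lambda^2+V-P_s)u_\epsilon=1$$
has a smooth solution, and $\|u_\epsilon\|\le C$ uniformly in $\epsilon$. Testing against the negative part of $u_\epsilon$, which lies in $H^1$, shows that $u_\epsilon\ge0$.

*Step 2: a uniform $H^\sigma$ bound.* Let $\mathcal E$ be the class of operators $A_1X_1+A_2X_2+A_0$, where the $A_k$ are pseudodifferential operators of order $-1$. It is closed under adjoints. For $E\in\mathcal E$ and $\theta>0$, interpolation gives
$$\|Ef\|\le C(\|Df\|_{-1}+\|f\|_{-1})\le\theta\|f\|_D+C_\theta\|f\|_{-1}.\tag{3.5}$$

The operator $[\Lambda^\sigma,X_j]\Lambda^{-\sigma}$ has order zero and principal symbol
$$\sigma|\xi|^{-2}\sum_{Z\in\{X_1,X_2,T\}}\langle\xi,Z\rangle\langle\xi,[Z,X_j]\rangle.$$
By (3.1), this equals $\sigma\alpha_j+\sum_kq_{jk}\langle\xi,X_k\rangle$, with $q_{jk}$ homogeneous of degree $-1$. Therefore
$$\Lambda^\sigma X_j\Lambda^{-\sigma}\in X_j+\sigma\alpha_j+\mathcal E.$$
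Also $\Lambda^\sigma g\Lambda^{-\sigma}\in g+\mathcal E$ for each smooth function $g$. By (2.4),
$$\Lambda^\sigma(V-P_s)\Lambda^{-\sigma}=V+E_0-\sum_j\big(X_j+c_j+(s+\sigma)\alpha_j+E_j\big)\big(X_j+(s+\sigma)\alpha_j+E_j'\big)$$
with $E_0,E_j,E_j'\in\mathcal E$.

Pair with $f$ and move each left factor to the other side. By (3.5), and by (3.4) with $t=s+\sigma$,
$$(\Lambda^\sigma(V-P_s)\Lambda^{-\sigma}f,f)\ge\tfrac12\kappa_{s+\sigma}\|f\|_D^2-C\|f\|_{-1}^2.$$
Take $f=\Lambda^\sigma u_\epsilon$. The left side equals $(1,f)-\epsilon\|\Lambda f\|^2$, and $\|f\|_{-1}\le\|u_\epsilon\|\le C$. So $\|f\|_D\le C$.

Thus $u_\epsilon$ and $Du_\epsilon$ are bounded in $H^\sigma$. A weak limit $u$ satisfies
$$u\ge0,\qquad u,\,Du\in H^\sigma,\qquad(V-P_s)u=1.$$

*Step 3: duality.* Let $J_\nu$ be Friedrichs mollifiers on $M$ with nonnegative kernels. They form a bounded family of pseudodifferential operators of order zero. So do $[X_j,J_\nu]$ and $[X_j,[X_j,J_\nu]]$. Since
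$$[X_j^2,J_\nu]=2[X_j,J_\nu]X_j+[X_j,[X_j,J_\nu]],$$
the functions $(V-P_s)J_\nu u$ are bounded in $H^\sigma$. They converge to $1$ as distributions, hence weakly in $H^\sigma$.

Suppose $s\notin I$. Then the convex cone $\{P_sw|_K:w\in C^\infty(M),\ w>0\}$ misses the open cone of negative functions in $C(K)$. By the Hahn–Banach theorem, there is a probability measure $\mu$ on $K$ with $\int P_sw\,d\mu\ge0$ for all smooth $w\ge0$.

By Lemma 3.3, $\mu\in H^{-\sigma}$. Since $V=0$ on $K$ and $J_\nu u\ge0$,
$$0\ge\int(V-P_s)J_\nu u\,d\mu\longrightarrow1.$$
This is a contradiction. ∎

**Proof of Theorem 1.** Suppose $a+b>1/2$, and let $2m\uparrow a+b$ in Lemma 3.1 and Proposition 3.2. If $a+b=\infty$, we get $I=\mathbb R$. Otherwise we get $b\ge(a+b)/2$ and $a\ge(a+b-1)/2$. In both cases
$$a\le b\le a+1.\tag{3.6}$$

Now use Lemma 2.2. If $DF>2/3$, then $b=DF/(1-DF)>2$, so $a\ge b-1>1$. Hence
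$$\frac1S\ge1-\frac1{b-1}=\frac{3DF-2}{2DF-1}.$$
If $S<\infty$, then $a>1$, and $1/DF+1/S=2+1/b-1/a\le2$. ∎

**Proof of Theorem 2.** Conditions (i) and (ii) say $b=\infty$ and $a=\infty$ respectively. By Lemma 3.1 and Proposition 3.2, each is equivalent to the validity of $(E_m)$ for all $m$. It remains to compare this with (iii).

Write the volume form associated with $r$ as $h^2dA$, and put $g=hf$. From $c_j+\alpha_j=\operatorname{div}_{dA}X_j+2X_j\log h$ we obtain
$$h\widetilde Df=D'g,\qquad D_j':=X_j+\tfrac12(\operatorname{div}_{dA}X_j-c_j).$$
The operator $D'$ does not depend on $r$. With all norms now taken in $L^2(dA)$, condition $(E_m)$ becomes
$$m^2\|\omega_rg\|^2+\delta\|g\|^2\le\|D'g\|^2+(Vg,g).\tag{3.7}$$
If (3.7) holds for all $m$, then (iii) follows by taking $m$ large and $U$ disjoint from the support of $V$.

Conversely, Lemma 3.1 always gives (3.7) for some $m>0$. So there are fixed $C_0$ and $V_0\in\mathcal V$ with
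$$\|g\|_D^2\le C_0\big(\|D'g\|^2+(V_0g,g)\big).$$
Assume (iii). Apply it to $\chi g$, where $\chi\in C_c^\infty(U)$, $0\le\chi\le1$, and $\chi=1$ near $K$. This gives
$$\|\omega_rg\|^2\le2\epsilon\|g\|_D^2+(V_1g,g),\qquad V_1=2\epsilon|D\chi|^2+(1-\chi^2)|\omega_r|^2\in\mathcal V.$$
The last two estimates imply (3.7) whenever $2\epsilon m^2C_0<1$. ∎

## 4. Proof of Theorem 4

Suppose $a=\infty$ or $b=\infty$. We must show that $I=\mathbb R$. So fix $s\neq0$ such that $-ts\in I$ for all $t>0$. We prove $s\in I$.

Use the measure $dA$, and put $\beta_j=\operatorname{div}X_j-c_j$. Taking adjoints in (2.4) gives
$$P_t^*w/w=Q(\beta-t\alpha+D\log w)\qquad(w>0).\tag{4.1}$$

For $V\in\mathcal V$, let $u(t)$ solve
$$\partial_tu=(P_s-V)u,\qquad u(0)=1.$$
Here $P_s=A+h$, where $A=\sum X_j^2+X_0$, the field $X_0$ is smooth, and $h$ is a smooth function. Such an equation on a closed manifold has a smooth positive solution for all $t\ge0$, by the Feynman–Kac formula and the smoothness of stochastic flows [Ku].

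*Gradient bound.* We claim that there is a constant $B$, **independent of $V$**, such that
$$\|u(t)\|_{C^1}\le C_Ve^{Bt}.\tag{4.2}$$
The maximum principle gives $u\le e^{t\max h}$. Choose fields $Z_k$ spanning $TM$, and put $G=u^2+\sum(Z_ku)^2$. Use $V\ge0$ and the identity
$$ZX^2=X^2Z+2X[Z,X]+[[Z,X],X].$$
With $\Gamma=\sum_{j,k}(X_jZ_ku)^2$, we get
$$(\partial_t-A)G\le-2\Gamma+C\sqrt{\Gamma G}+CG+C_Vu\sqrt G\le C'G+C_V'u^2,$$
where $C$ and $C'$ do not depend on $V$. The maximum principle gives (4.2).

*$L^p$ bound.* Since $0\in I$, there are $w_0>0$, $V_0\in\mathcal V$ and $\delta>0$ with $P_0w_0\le(V_0-\delta)w_0$. Put $C_1=\frac12\max Q(2\beta)$ and $d=\dim M$. Fix $p>1$ with
$$(p-1)\delta>C_1+dB.$$
Since $-2ps\in I$, there are $w_1>0$ and $V_1\in\mathcal V$ with $Q(-2ps\alpha+2D\log w_1)\le2V_1$. By (4.1) and convexity,
$$P_{ps}^*w_1\le(C_1+V_1)w_1.$$

Take $V=V_0+V_1$ and $F=u^pw_0^{1-p}$. Convexity of $Q$ gives
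$$p\,\frac{P_su}{u}\le\frac{P_{ps}F}{F}+(p-1)\frac{P_0w_0}{w_0}.$$
Hence $\partial_tF\le P_{ps}F-(V_1+(p-1)\delta)F$. Integrating against $w_1$, we get
$$\frac{d}{dt}\int Fw_1\le\big(C_1-(p-1)\delta\big)\int Fw_1.$$

*Conclusion.* We have $u\ge\frac12\sup u$ on a ball of radius comparable to $\sup u/\|u\|_{C^1}$. Therefore
$$(\sup u)^{p+d}\le C\|u\|_{C^1}^d\int u^p\le C'e^{(dB+C_1-(p-1)\delta)t}\longrightarrow0.$$
Choose $t_0$ with $u(t_0)<1$ on $M$, and put $w=\int_0^{t_0}u(t)\,dt$. Then $w>0$ and $(P_s-V)w=u(t_0)-1<0$. So $s\in I$. ∎

## 5. Proof of Theorem 3

Fix $t>0$. We construct domains, depending on a small parameter $\epsilon$, for which
$$(a,b)\to(t,t+1)\quad\text{as }\epsilon\to0.\tag{5.1}$$
By Lemma 2.2, this proves Theorem 3 with $\gamma=(t+1)/(t+2)$.

The set $K$ will be a Levi-flat hypersurface with circular fibers over a planar domain; compare Berndtsson [B]. Tiny holes in the base carry Aharonov–Bohm fluxes, a device used for Hartogs domains by Christ and Fu [CF]. Here the fluxes average $P_s$ over the fibers.

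### 5.1. The domains

Use coordinates $(z,\zeta)$ on $\mathbb C^2$. Let $\Sigma\subset\mathbb C$ be a smooth bounded domain. Let $v$ be a real solution of $v_{z\bar z}=e^{2v}$ near $\overline\Sigma$, and put $k=e^v$.

Let $x=\operatorname{dist}(z,\Sigma)$. Put $h=\exp(1/x_0-1/x)$ off $\overline\Sigma$ and $h=0$ on $\overline\Sigma$, where $x_0>0$ is small depending on $\Sigma$ and $v$. On $\{x<2x_0\}\times\mathbb C$ define
$$r=e^{-2v}|\zeta-v_z|^2+h-1,\qquad\Omega=\{r<0\}.$$
This is a smooth bounded domain. At boundary points with $h=1$, the complex tangent is $\partial_\zeta$ and the Levi form is positive.

Where $h<1$, write $1-h=e^{-2\eta}$ and parametrize $M$ by $\zeta=v_z+e^{v-\eta+i\varphi}$. In the coordinates $(z,\varphi)$, the field
$$L=\partial_z-i\big(v_z-\eta_z+ke^{\eta+i\varphi}\big)\partial_\varphi$$
spans $T^{1,0}M$, because $\overline Lz=\overline L\zeta=0$. Direct calculation gives $\partial r(\partial_\varphi)=i(1-h)$ and
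$$[L,\overline L]=-2i\Big(\eta_{z\bar z}+k^2(e^{2\eta}-1)-2ke^\eta\operatorname{Re}(\eta_ze^{-i\varphi})\Big)\partial_\varphi.$$
So $\lambda=\partial r([L,\overline L])$ vanishes over $\overline\Sigma$. For $0<h<1$,
$$\lambda\ge h_{z\bar z}+\frac{|h_z|^2}{1-h}-\frac{2k|h_z|}{\sqrt{1-h}}.$$

Here $|h_z|=h/(2x^2)$ and $h_{z\bar z}=h\,(1/(4x^4)+O(x^{-3}))$. For small $x_0$ we have $h_{z\bar z}>3k|h_z|$, which gives $\lambda>0$ when $h\le1/2$. When $h\ge1/2$ we also have $|h_z|\ge2k$, and again $\lambda>0$. Thus $\Omega$ is pseudoconvex and $K=\overline\Sigma\times S^1$.

On $K$ we have $[L,\overline L]=0$, so $c=0$. Also $T\equiv\partial_\varphi$ there, modulo horizontal fields. Hence $[T,L]\equiv\omega T$ gives $\omega=ke^{i\varphi}$, and then $L\bar\omega=-k^2$. Extended complex linearly, the operator on $K$ is
$$P_s=L\overline L+s(\bar\omega L+\omega\overline L)+s(s-1)k^2.$$
For $g=g(z)$ we obtain
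$$P_sg=g_{z\bar z}+s(\bar\omega g_z+\omega g_{\bar z})+s(s-1)k^2g,\tag{5.2}$$
$$e^{i\varphi}L\overline L(ge^{-i\varphi})=g_{z\bar z}+(v_{\bar z}+\bar\omega)g_z-(v_z+\omega)g_{\bar z}-|v_z+\omega|^2g.\tag{5.3}$$

### 5.2. The choice of $v$

Let $\mathbb T=\mathbb C/(\mathbb Z+i\mathbb Z)$, with marked points $p_1=0$ and $p_2=(1+i)/2$. Let $d$ be the distance to $\{p_1,p_2\}$. We regard functions on $\mathbb T$ as periodic functions on $\mathbb C$. All constants below are independent of $\epsilon$.

We use the following classical theorem [Mc, T]. If $\beta_1,\beta_2>-1$ and $\beta_1+\beta_2<0$, then $\mathbb T\setminus\{p_1,p_2\}$ carries a metric $e^{2v}|dz|^2$ of curvature $-4$ such that $v-\beta_j\log|z-p_j|$ is bounded near $p_j$.

Take $\beta_1=\frac18$ and $\beta_2=-\frac18-2\epsilon^2/\pi$, with $\epsilon$ so small that $\beta_2\ge-\frac14$. Then
$$\Delta v=4k^2+2\pi\sum_j\beta_j\delta_{p_j},\qquad\int_{\mathbb T}k^2=\epsilon^2.$$

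Let $G$ be the mean-zero solution of $\Delta G=2\pi(\delta_0-1)$ on $\mathbb T$. Write
$$v=v_0+\sum_j\beta_jG(\cdot-p_j)+w,$$
where $v_0$ is constant and $w$ has mean zero. Then $w_{z\bar z}=k^2-\epsilon^2$. So $w=\frac2\pi G*k^2\le C$, because $G$ is bounded above. Jensen's inequality gives $e^{v_0}\le\epsilon$.

It follows that $k\le C\epsilon d^{-1/4}$, and hence $\|k^2\|_{L^3}\le C\epsilon^2$. By elliptic regularity,
$$k\le C\epsilon d^{-1/4},\qquad\|w\|_{C^1}\le C\epsilon^2,\qquad|\nabla v|\le C/d.\tag{5.4}$$

Let $\mathbf A=(\partial_2v,-\partial_1v)$, where $\partial_1,\partial_2$ are the real partial derivatives in the $z$-plane. Define the magnetic Laplacian
$$\mathcal Hg=\tfrac14(\nabla+i\mathbf A)^2g=g_{z\bar z}+v_{\bar z}g_z-v_zg_{\bar z}-|v_z|^2g.$$
For fixed $s$, (5.3) and (5.4) give
$$P_s(ge^{-i\varphi})=e^{-i\varphi}\mathcal Hg+O\big(k|\nabla g|+k|g|/d\big).\tag{5.5}$$

Put $\tau=\exp(-\epsilon^{-4})$.

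**Lemma 5.1.** *There is a smooth periodic solution of $\mathcal H\chi=-k$ on $\{d>\tau/2\}$ such that $|\chi|\le C\epsilon$ and $|\nabla\chi|\le C\epsilon/d$ on $\{d\ge\tau\}$.*

*Proof.* For $\frac18<\varrho<\frac14$, the circulation of $\mathbf A$ around $|z|=\varrho$ is $-2\pi$ times
$$\frac18+\frac2\pi\int_{|z|<\varrho}k^2\in\Big[\frac18,\frac14\Big].$$
This number is at distance at least $1/8$ from $\mathbb Z$. Fourier series on these circles give $\int|g|^2\le C\int|(\nabla+i\mathbf A)g|^2$, with both integrals over the annulus.

Combine this with $|\nabla|g||\le|(\nabla+i\mathbf A)g|$ and the Poincaré inequality on $\mathbb T$. We get
$$\|g\|_{L^2(\mathbb T)}\le C\|(\nabla+i\mathbf A)g\|_{L^2(\mathbb T)}\qquad\text{for }g\in H_0^1(\{d>\tau/2\}).$$
So the Dirichlet problem for $\mathcal H\chi=-k$ has a solution with $\|\chi\|_{L^2}\le C\|k\|_{L^2}=C\epsilon$.

Extend $\chi$ by zero. Kato's inequality gives $\Delta|\chi|\ge-4k$ on $\mathbb T$. Hence
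$$|\chi|\le\|\chi\|_{L^1}+\tfrac2\pi(\max G-G)*k\le C\epsilon.$$
The gradient bound follows from (5.4) and interior estimates, rescaled to discs of radius $d/4$. ∎

### 5.3. Approximate solutions

For $\mu>0$ let $f_\mu(z)=J_0(2\sqrt\mu\,|z|)$, where $J_0$ is the Bessel function. Then $(f_\mu)_{z\bar z}=-\mu f_\mu$. Let $R$ be the radius of the first zero circle of $f_{t(t+1)}$.

Choose $R_\epsilon$ with $|R_\epsilon-R/\epsilon|\le1$ so that the circle $|z|=R_\epsilon$ misses $\{d\le\tau\}$. This is possible because only $O(\epsilon^{-2})$ holes, each of radius $\tau$, are relevant. Apply Section 5.1 to
$$\Sigma=\{|z|<R_\epsilon,\ d>\tau\}.$$

Fix $s$ and a smooth real function $f$ on $\mathbb C$. On $K$ put
$$U=\big(1-s(s-1)w\big)f(\epsilon z)+2s\epsilon\operatorname{Re}\big(\chi e^{-i\varphi}f_z(\epsilon z)\big).$$
Below, $f$ and its derivatives are evaluated at $\epsilon z$. By (5.2), (5.4), (5.5) and Lemma 5.1,
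$$\begin{aligned}
P_sf&=\epsilon^2f_{z\bar z}+2s\epsilon\operatorname{Re}(ke^{-i\varphi}f_z)+s(s-1)k^2f,\\
P_s(wf)&=(k^2-\epsilon^2)f+O(\epsilon^3d^{-5/4}),\\
P_s(\epsilon\chi e^{-i\varphi}f_z)&=-\epsilon ke^{-i\varphi}f_z+O(\epsilon^3d^{-5/4}).
\end{aligned}$$
Therefore
$$P_sU=\epsilon^2\big(f_{z\bar z}+s(s-1)f\big)+O(\epsilon^3d^{-5/4}).$$

To absorb the singular error, fix periodic functions $g_1,g_2$ that are smooth where $d>0$. Require $g_1=d^{1/2}$ and $g_2=\log d$ for small $d$. By (5.2),
$$P_sg_1=\tfrac1{16}d^{-3/2}+O(d^{-5/4}),\qquad P_sg_2=O(d^{-5/4}).$$
Put $U_+=U-\epsilon^3g_1$ and $U_-=U+\epsilon^3(g_1+g_2)$. Since $Cd^{-5/4}\le\frac1{16}d^{-3/2}+C'$, we have on $K$
$$\begin{aligned}
P_sU_+&\le\epsilon^2\big(f_{z\bar z}+s(s-1)f\big)+C\epsilon^3,\\
P_sU_-&\ge\epsilon^2\big(f_{z\bar z}+s(s-1)f\big)-C\epsilon^3.
\end{aligned}\tag{5.6}$$
Also $U_+=f+O(\epsilon^2)$ and $U_-\le f+C\epsilon^2$.

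*Case $-t<s<t+1$.* Choose $\mu>0$ with $s(s-1)<\mu<t(t+1)$, and take $f=f_\mu$. This function is positive near $\{|z|\le R\}$. For small $\epsilon$ we get $U_+>0$ and, by (5.6), $P_sU_+<0$ on $K$. Extending $U_+$ to a positive function on $M$ shows that $s\in I$.

*Case $s\notin[-t,t+1]$.* Choose $\mu$ slightly larger than $t(t+1)$, so that $\mu<s(s-1)$ and $f_\mu<0$ on $|z|=R$. Take $f=f_\mu+\delta$, with $\delta>0$ so small that $f<0$ on that circle. Then
$$f_{z\bar z}+s(s-1)f=(s(s-1)-\mu)f+\mu\delta.$$
For small $\epsilon$, the function $U_-$ has three properties.

- It is positive at $z=1/4$.
- It is negative on $\partial\Sigma\times S^1$. On the small circles this holds because $\epsilon^3g_2=-1/\epsilon$ there.
- Wherever $U_->0$ we have $f\ge-C\epsilon^2$, so $P_sU_->0$ by (5.6).

Suppose $u>0$ and $P_su<0$ on $K$. Then $U_-/u$ has a positive maximum at an interior point of $K$. At that point $P_sU_-\le(U_-/u)P_su<0$, a contradiction. So $s\notin I$ for small $\epsilon$.

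Since $I$ is an interval, the two cases prove (5.1). ∎

## 6. Proof of Proposition 5

We modify the weight $\mp C|\omega|^2$ of [FH1] by letting its coefficient vary and change sign.

Let $\rho$ be plurisubharmonic on $M$, with associated functions $\lambda$ and $\omega$. Then $|\omega|^2\le C\lambda$ on $M$. For $\delta>0$ put
$$A=\operatorname{Re}L\bar\omega,\qquad q=|L\omega|^2+|L\bar\omega|^2,\qquad\psi=-\frac{A|\omega|^2}{q+\delta},\qquad r=e^\psi\rho.$$
On $M$ we have $\omega_r=\omega+L\psi=O(|\omega|)$, so $|\omega_r|^2\le C\lambda_r$.

On $K$ we have $\omega=\omega_r=0$ and $L\overline L|\omega|^2=q$. Apply (2.2) to $r$, with $s=1$ and $u=1$. This gives, on $K$,
$$N_r\lambda_r=\operatorname{Re}L\bar\omega_r=A-\frac{Aq}{q+\delta}=\frac{A\delta}{q+\delta}.$$
Since $q\ge A^2$, the modulus of this is at most $\sqrt\delta/2$. Take $\delta=\epsilon^2/16$.

Let $\pi$ be the projection to $M$ along the flow of $\operatorname{Re}N_r$. Use Taylor's formula near $K$, and strict pseudoconvexity elsewhere. Near $M$ we get
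$$\lambda_r+\tfrac\epsilon2|r|\ge\tfrac12\lambda_r\circ\pi+\tfrac\epsilon4|r|\ge|\omega_r|^2/C.$$
The last step uses $|\omega_r|^2\le C(\lambda_r\circ\pi+r^2)$.

Write $\xi$ in the frame $L,N_r$ and apply the Cauchy–Schwarz inequality to the mixed term. This gives
$$H_r(\xi,\xi)\ge-\tfrac\epsilon2|r||\xi|^2-C'|\partial r(\xi)|^2.$$
A defining function equal to $r+(B+C')r^2$ near $M$ then satisfies the required estimate on a smaller neighborhood of $M$. ∎

## References

[AH] M. Abdulsahib, P. S. Harrington, *Hartogs domains and the Diederich–Fornæss index*, arXiv:1809.02662.

[AY] M. Adachi, J. Yum, *Diederich–Fornæss and Steinness indices for abstract CR manifolds*, arXiv:2003.01330.

[B] B. Berndtsson, *Levi-flat surfaces with circular sections*, in Several Complex Variables (Stockholm, 1987/1988), Princeton Univ. Press, 1993.

[BKR] V. I. Bogachev, N. V. Krylov, M. Röckner, *On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions*, Comm. Partial Differential Equations 26 (2001).

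[BS] H. P. Boas, E. J. Straube, *De Rham cohomology of manifolds containing the points of infinite type, and Sobolev estimates for the $\bar\partial$-Neumann problem*, J. Geom. Anal. 3 (1993).

[CF] M. Christ, S. Fu, *Compactness in the $\bar\partial$-Neumann problem, magnetic Schrödinger operators, and the Aharonov–Bohm effect*, Adv. Math. 197 (2005).

[FH1] J. E. Fornæss, A.-K. Herbig, *A note on plurisubharmonic defining functions in $\mathbb C^2$*, Math. Z. 257 (2007).

[FH2] J. E. Fornæss, A.-K. Herbig, *A note on plurisubharmonic defining functions in $\mathbb C^n$*, Math. Ann. 342 (2008).

[H] P. S. Harrington, *The Diederich–Fornæss index and good vector fields*, arXiv:1705.05815.

[KLP] S. G. Krantz, B. Liu, M. Peloso, *Geometric analysis on the Diederich–Fornæss index*, arXiv:1606.02343.

[Ku] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge Univ. Press, 1990.

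[L] B. Liu, *The Diederich–Fornæss index I: for domains of non-trivial index*, Adv. Math. 353 (2019).

[LS] B. Liu, E. J. Straube, *Diederich–Fornæss index and global regularity in the $\bar\partial$-Neumann problem: domains with comparable Levi eigenvalues*, arXiv:2207.14197.

[Mc] R. C. McOwen, *Point singularities and conformal metrics on Riemann surfaces*, Proc. Amer. Math. Soc. 103 (1988).

[T] M. Troyanov, *Prescribing curvature on compact surfaces with conical singularities*, Trans. Amer. Math. Soc. 324 (1991).

[Y1] J. Yum, *On the Steinness index*, arXiv:1804.04304.

[Y2] J. Yum, *CR-invariance of the Steinness index*, arXiv:1908.01214.
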